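# Sharper and exact error exponents for entanglement transformations from degenerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bugár and Vrana showed that a tensor degeneration from ψ to φ gives an asymptotic LOCC transformation with a finite, single-letter error exponent. We prove a single-letter bound that is never larger than theirs, and can be strictly smaller even after theirs is optimized over all degenerations and block lengths. We also bound the exponent by a constant depending only on ψ. Matching converses show that the new bound is optimal for two infinite families. For locally irreducible targets with the local dimensions of ψ, the exponent is given by the Kempf–Ness capacity of ψ. For GHZ distillation from any hypergraph network, we determine the entire rate–exponent curve. Finally, we lower the bound for GHZ → W from 0.415 to 0.252.

## 1. Introduction

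### 1.1 Setting

There are $k\ge2$ parties, all spaces are finite-dimensional, and logarithms are base 2. A state is a unit vector. The input is $\psi\in\mathcal H=\bigotimes_j\mathcal H_j$ and the target is $\varphi\in\mathcal K=\bigotimes_j\mathcal K_j$. For local maps $A_j$ we write $A=A_1\otimes\dots\otimes A_k$. Let $G_t=t^{-1/2}\sum_{x=1}^t|x\dots x\rangle$ be the $t$-level GHZ state.

Let $P(\psi\to\xi)$ be the supremum of the success probabilities of finite LOCC protocols turning ψ exactly into ξ. The *strong converse exponent* $r(\psi\to\varphi;R)$ is the infimum of the $r\ge0$ such that
$$P\big(\psi^{\otimes n}\otimes G_{t_n}\to\varphi^{\otimes\lceil Rn\rceil}\big)\ge 2^{-rn-o(n)}\quad\text{for some }t_n=2^{o(n)}.$$
We omit $R$ when $R=1$. The sublinear GHZ supply is allowed as in [1]. If ψ is entangled across every cut, it can be made from $o(n)$ further copies of ψ.

A *degeneration* consists of matrix Laurent polynomials $A_j(z)$ such that $v(z)=A(z)\psi$ is a polynomial with $v(0)=\varphi$. Let $e$ be its degree, taking $e=1$ if $v$ is constant. For a probability measure σ on $\mathbb C$, put
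$$V_\sigma(z)=\int\log\frac{|t|}{|z-t|}\,d\sigma(t).$$

### 1.2 Previous results

Suppose $A(z)$ is nowhere zero and contains both positive and negative powers of $z$. The main theorem of Bugár and Vrana [1] is
$$r(\psi\to\varphi)\le \mathrm{BV}(A):=\inf_\sigma\sup_{z\in\operatorname{supp}\sigma}\Big[2\sum_j\log\|A_j(z)\|+2eV_\sigma(z)\Big].\tag{1}$$
They show that compactly supported σ suffice [1, §3.3]. Since $\|A(z)\|$ is bounded below and blows up at 0, it then suffices to use *admissible* σ: those with compact support in $\mathbb C\setminus\{0\}$ on which $V_\sigma$ is bounded above. All infima over σ below are over admissible measures.

We know of no later improvement of (1). The following is known in special cases.

- For two parties, the exponents are known exactly [2, 3].
- For three-party GHZ → W, the best bound in [1] is $\log(4/3)\approx0.415$. Its bound for $k$ parties grows linearly in $k$.
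- For a hypergraph network of $m$ GHZ states with edge-connectivity λ, the optimal SLOCC rate of GHZ distillation is λ [4]. At that rate, [1] achieves the exponent $m-\lambda$.
- The vanishing-error rate $R_0$ for such networks was determined in 2026 [5, 6, 7]. For graphs, Shekhar and Elkouss [6] also prove a fidelity bound that gives $r\ge R-R_0$.

### 1.3 New results

Let Γ be the group of tuples of local unitaries $(U_1,\dots,U_k)$ with $U\varphi\in\mathbb C\varphi$. Let $s_j$ be the least dimension of a nonzero Γ-invariant subspace of $\mathcal K_j$. For a linear map $B$, let
$$\|B\|_{(s)}=\|\wedge^sB\|^{1/s}\le\|B\|$$
be the geometric mean of its $s$ largest singular values. Define the single-copy cost of $w\in\mathcal K$ by
$$c(w)=\inf\Big\{-\log P(\psi\to\xi)+2\sum_j\log\|B_j\|_{(s_j)}\Big\}.$$
The infimum is over all factorizations $w=(B_1\otimes\dots\otimes B_k)\xi$ in which ξ is a state with $P(\psi\to\xi)>0$.

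**Theorem 1.** Let $v(z)$ be a $\mathcal K$-valued polynomial of degree at most $e$, where $e\ge1$, with $v(0)=\varphi$. Then
$$r(\psi\to\varphi)\le\inf_\sigma\sup_{z\in\operatorname{supp}\sigma}\big[c(v(z))+2eV_\sigma(z)\big].\tag{2}$$
In particular, every degeneration satisfies
$$r(\psi\to\varphi)\le\inf_\sigma\sup_{z\in\operatorname{supp}\sigma}\Big[2\sum_j\log\|A_j(z)\|_{(s_j)}+2eV_\sigma(z)\Big]\le\mathrm{BV}(A).\tag{3}$$

There are two gains over (1). Operator norms become geometric means of singular values, and the local filter $A(z)$ can be replaced by any interactive single-copy protocol.

The uniform measure on a circle $|z|=\rho$ has $V_\sigma=0$ on that circle. Hence (2) includes
$$r(\psi\to\varphi)\le\sup_{|z|=\rho}c(v(z)).\tag{4}$$

**Theorem 2.** For every ψ there is a constant $C(\psi)<\infty$ such that $r(\psi\to\varphi)\le C(\psi)$ for all states φ to which ψ degenerates.

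Call φ *locally irreducible* if $s_j=\dim\mathcal K_j$ for all $j$. Examples are GHZ states and their products over networks, including matrix multiplication tensors.

**Theorem 3.** Let $\mathcal H_j=\mathcal K_j=\mathbb C^{d_j}$ and let φ be locally irreducible. For every degeneration from ψ to φ, the first inequality in (3) is an equality, and
$$r(\psi\to\varphi)=\lim_{z\to0}\sum_j\frac2{d_j}\log|\det A_j(z)|=-\log\inf_{g_j\in SL(d_j)}\|g\psi\|^2.$$
In particular, a three-qubit state with three-tangle $\tau_3(\psi)>0$ has $r(\psi\to G_2)=-\frac12\log\tau_3(\psi)$.

Next let $H$ be a connected hypergraph on $[k]$, with a multiset $F$ of $m$ edges, each of size at least 2. Let $\psi_H$ consist of one two-level GHZ state on each edge. Let λ be the least number of edges crossing a cut, and let $F_S$ be the multiset of edges meeting $S\subseteq[k]$. For a partition $\mathcal P$ of $[k]$, put
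$$\nu(\mathcal P)=\sum_{S\in\mathcal P}|F_S|-m.$$
For a graph, this is the number of edges joining different blocks.

**Theorem 4.** For $0\le R\le\lambda$,
$$r(\psi_H\to G_2;R)=\max_{\mathcal P}\big[(|\mathcal P|-1)R-\nu(\mathcal P)\big],$$
where the one-block partition contributes 0. For $R>\lambda$ the exponent is infinite.

At $R=\lambda$ this equals
$$m-\lambda-\min_{\mathcal P}\sum_{S\in\mathcal P}(|F_S|-\lambda).$$
It is strictly below the value $m-\lambda$ of [1] unless every vertex has degree λ. For the complete bipartite graph $K_{2,b}$ with $b\ge2$, it is $2$ instead of $2b-2$. We show in §5.4 that no degeneration, at any block length, brings (1) below $m-\lambda$ per copy.

**Theorem 5.** Let $W_k$ be the $k$-party W state, let $h$ be the binary entropy, and put $\eta_k=(k-1)\log\frac k{k-1}$. Then
$$\eta_k-1\le r(G_2\to W_k)\le\eta_k-h(1/k)<1.443.$$
For $k=3$, this reads $\log\frac98\le r\le\log3-\frac43<0.252$.

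The lower bound in Theorem 5 is the standard geometric-measure bound. The upper bound is new.

We do not determine the exact GHZ → W exponent. We also leave open the question from [1] of whether every asymptotic SLOCC transformation has a finite exponent.

## 2. The exponent is determined by polynomials

For vectors $w,w'$, write $w\succeq w'$ if some LOCC protocol has branches with product Kraus operators $K_i$ such that $K_iw=c_iw'$ and $\sum_i|c_i|^2\ge1$. Discarded systems are measured out. Thus $\psi\succeq\sqrt p\,\xi$ means that ψ can be converted to ξ with probability at least $p$.

This preorder does not increase norms, and it is compatible with tensor products and direct sums [3, §2]. We also use two standard facts: $G_t\succeq G_{t'}$ for $t\ge t'$, and any fixed state can be prepared from a large enough $G_t$ by teleportation.

Since $\sqrt L\,\Psi\otimes G_L=\Psi^{\oplus L}$, and each party can apply the contraction $L^{-1/2}(I\ \cdots\ I)$, we have
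$$\Psi\succeq w_i\ \ (1\le i\le L)\quad\Longrightarrow\quad L^{(k+1)/2}\,\Psi\otimes G_L\succeq\sum_iw_i.\tag{5}$$

Fix ψ. For a vector $w$, let $E(w)$ be the infimum of the real $r$ with the following property: for every $\varepsilon>0$ there are $n\ge1$ and $t\le2^{\varepsilon n}$ such that
$$2^{rn/2}\psi^{\otimes n}\otimes G_t\succeq w^{\otimes n}.$$
Repeating such protocols on blocks, with ε tending to 0 slowly, shows that $E(\varphi)=r(\psi\to\varphi)$ for states φ. Directly from the definition:

- $E(aw)=E(w)+2\log|a|$ for $a\neq0$, and $E(w)\ge2\log\|w\|$;
- $E$ does not increase under local contractions;
- $E(\xi)\le-\log P(\psi\to\xi)$ for states ξ.

Put $\mathcal R=\{w\in\mathcal K:E(w)<0\}$. The next proposition is a metric analogue of the Zariski-closedness argument of [8].

**Proposition 6.** For $w\in\mathcal K$,
$$E(w)=\sup_p\frac2{\deg p}\log|p(w)|,$$
where $p$ ranges over the nonconstant homogeneous polynomials with $|p|\le1$ on $\mathcal R$.

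*Proof.* If $E(w)<r$, then $2^{-r/2}w\in\mathcal R$. This proves "$\ge$". For the other direction, by scaling it suffices to assume that the supremum is at most 0 and to show $E(w)\le0$.

Fix $d\ge1$ and $\varepsilon>0$. Let $\mathcal C$ be the convex hull of $\{y^{\otimes d}:y\in\mathcal R\}$. It is closed under multiplication by scalars of modulus at most 1, so 0 lies in its relative interior.

Homogeneous polynomials of degree $d$ are the linear functionals on $\operatorname{Sym}^d\mathcal K$. The bipolar theorem therefore gives $w^{\otimes d}\in\overline{\mathcal C}$, and so $\frac12w^{\otimes d}\in\mathcal C$. Apply Carathéodory's theorem and absorb the convex weights into the vectors:
$$w^{\otimes d}=2\sum_{i=1}^Ny_i^{\otimes d},\qquad y_i\in\mathcal R,\qquad N\le2\dim\operatorname{Sym}^d\mathcal K+1.$$

Thus $2^{-n}w^{\otimes dn}$ is a sum of $N^n$ tensor products, each with $dn$ factors chosen from the $y_i$. For each $i$, choose $n_i$ and $t_i\le2^{\varepsilon n_i}$ with $\psi^{\otimes n_i}\otimes G_{t_i}\succeq y_i^{\otimes n_i}$. In each product, group the factors $y_i$ into blocks of length $n_i$. Boundedly many factors are left over. They have norm at most 1, so they can be prepared from a GHZ state of bounded size.

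Hence every product is obtainable from $\psi^{\otimes dn}\otimes G_T$, where $T=O(2^{\varepsilon dn})$ as $n\to\infty$. By (5),
$$2^nN^{n(k+1)/2}\,\psi^{\otimes dn}\otimes G_{TN^n}\succeq w^{\otimes dn}.$$
Per copy, the exponent is $(2+(k+1)\log N)/d$ and the GHZ consumption is at most $\varepsilon+(\log N)/d+o(1)$. Since $N$ is polynomially bounded in $d$, both can be made arbitrarily small. ∎

For $p$ as in Proposition 6, of degree $d$, define the *test function*
$$u(w)=\frac1d\log\int|p(Uw)|^2\,dU=\frac2d\log\|Jw^{\otimes d}\|.\tag{6}$$
The integral is over local unitaries with Haar measure. Here $J$ is a positive semidefinite operator commuting with every $U^{\otimes d}$.

Test functions are plurisubharmonic and invariant under local unitaries. They satisfy $u(w)\le2\log\|w\|+O(1)$.

**Corollary 7.** On $\mathcal K$, the function $E$ is the supremum of the test functions.

*Proof.* Proposition 6 and the unitary invariance of $E$ give $u\le E$.

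Fix $w$. As $p'$ ranges over homogeneous polynomials of degree $d$, the functions $U\mapsto p'(Uw)$ form a left-invariant space of dimension at most $D_d=\dim\operatorname{Sym}^d\mathcal K$. For an orthonormal basis $(f_i)$ of this space, invariance makes $\sum_i|f_i|^2$ constant, and hence equal to the dimension. By Cauchy–Schwarz,
$$|p(w)|^2\le D_d\int|p(Uw)|^2dU.$$
Apply this to the powers $p^n$ and use $\log D_{dn}=o(n)$. Proposition 6 completes the proof. ∎

## 3. Proofs of Theorems 1 and 2

Fix a test function $u$. For invertible local maps $g_j$ on $\mathcal K_j$, define
$$\Phi(w,g)=u(gw)+2\sum_j\log\|g_j^{-1}\|_{(s_j)},\qquad \tilde u(w)=\inf_g\Phi(w,g).$$
The function Φ is jointly plurisubharmonic. It is unchanged when $g$ is multiplied on the left by a local unitary. Taking $g=I$ gives $\tilde u\le u$.

**Lemma 8.** We have $\tilde u\le c$ everywhere, and $\tilde u(\varphi)=u(\varphi)$.

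*Proof.* Let $w=B\xi$ and take $g_j=(B_jB_j^*+\varepsilon I)^{-1/2}$. Each $g_jB_j$ is a contraction, so
$$u(gw)\le E(gB\xi)\le-\log P(\psi\to\xi).$$
Also $\|g_j^{-1}\|_{(s_j)}\to\|B_j\|_{(s_j)}$ as $\varepsilon\to0$. This proves the first claim.

The second claim uses a convexity argument in the style of Kempf and Ness [9]. We may assume $u(\varphi)>-\infty$. By polar decomposition, it suffices to consider $g_j=2^{X_j}$ with $X_j$ Hermitian.

In the notation of (6), let $y=J\varphi^{\otimes d}/\|J\varphi^{\otimes d}\|$. Let $\rho_j$ be the average of the $d$ marginals of $y$ on the copies of $\mathcal K_j$. Write $g^{\otimes d}=2^{X}$, where $X$ is the sum of the $X_j$ over all parties and copies. The operator $J$ commutes with $X$, since it commutes with the unitary group that $X$ generates. Jensen's inequality gives
$$u(g\varphi)-u(\varphi)=\frac1d\log\langle y,2^{2X}y\rangle\ge\frac2d\langle y,Xy\rangle=2\sum_j\operatorname{tr}\rho_jX_j.$$

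For $U\in\Gamma$, the vector $y$ is an eigenvector of $U^{\otimes d}$, so $\rho_j$ commutes with $U_j$. Every eigenspace of $\rho_j$ therefore has dimension at least $s_j$, and so $\rho_j\le I/s_j$.

It follows that $\operatorname{tr}\rho_j(-X_j)$ is at most the mean of the $s_j$ largest eigenvalues of $-X_j$. That mean is $\log\|g_j^{-1}\|_{(s_j)}$. Hence $\Phi(\varphi,g)\ge u(\varphi)$. ∎

The next lemma is a case of the Kiselman–Loeb minimum principle [10]. We include a proof.

**Lemma 9.** The function $f(z)=\tilde u(v(z))$ is subharmonic on $\mathbb C$, or identically $-\infty$.

*Proof.* As an infimum of upper semicontinuous functions, $f$ is upper semicontinuous. Fix a circle with centre $z_0$ and a continuous function $\beta>f$ on it. By semicontinuity and compactness, there is a piecewise constant choice $g(\zeta)$, with finitely many values, such that $\Phi(v(\zeta),g(\zeta))<\beta(\zeta)$ on the circle.

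We use the Wiener–Masani factorization theorem [11]. A measurable positive definite matrix function on a circle that is bounded with bounded inverse equals $O^*O$ almost everywhere, where $O$ is the radial limit of a holomorphic matrix function on the disc that is bounded with bounded inverse.

Apply this to each $g_j^*g_j$. Then $O_j(\zeta)g_j(\zeta)^{-1}$ is unitary almost everywhere. The function $\Phi(v(z),O(z))$ is subharmonic and bounded above in the disc. Its radial upper limits are at most β almost everywhere. By Fatou's lemma, its value at $z_0$ is at most the mean of β, and hence so is $f(z_0)$. Taking the infimum over β gives the sub-mean inequality. ∎

**Lemma 10.** Let $f$ be subharmonic on $\mathbb C$ with $f(z)\le2e\log^+|z|+O(1)$. For admissible σ,
$$f(0)\le\sup_{z\in\operatorname{supp}\sigma}[f(z)+2eV_\sigma(z)].$$

*Proof.* Up to an additive constant, $b=-V_\sigma$ is the potential $\int\log|z-t|\,d\sigma(t)$. It is bounded below on $\operatorname{supp}\sigma$, and hence everywhere [12, Theorem 3.1.4]. So $b(z)=\log^+|z|+O(1)$.

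For such $b$, the domination principle [13, Lemma 6.5] says the following. If $a$ is subharmonic, $a\le\log^+|z|+O(1)$, and $a\le b$ almost everywhere with respect to $\Delta b$, then $a\le b$ everywhere.

Apply it to $a=(f-M)/2e$, where $M$ is any finite upper bound for the supremum. Since $b(0)=0$, we get $f(0)\le M$. ∎

**Proof of Theorem 1.** Let $u$ be a test function with $u(\varphi)>-\infty$, and put $f(z)=\tilde u(v(z))$. By Lemma 9, $f$ is subharmonic. It satisfies $f(z)\le u(v(z))\le2e\log^+|z|+O(1)$. Lemmas 8 and 10 give
$$u(\varphi)=f(0)\le\sup_{z\in\operatorname{supp}\sigma}[c(v(z))+2eV_\sigma(z)].$$
Taking the supremum over $u$ proves (2), by Corollary 7. For (3), take $\xi=\psi$ and $B_j=A_j(z)$ in the definition of $c$. ∎

**Proof of Theorem 2.** Degeneration does not increase local ranks. So, up to local isometries, every target lies in the irreducible affine variety
$$X=\overline{\{A\psi:A_j\in\operatorname{End}\mathcal H_j\}}\subseteq\mathcal H.$$
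Take $\mathcal K=\mathcal H$. The compact set $Y=\{A\psi:\|A_j\|\le\frac12\}$ lies in $\mathcal R$. It contains a nonempty open subset of the orbit of ψ under invertible local maps. That orbit is smooth and open in $X$, so $Y$ is not pluripolar in $X$.

Sadullaev's theorem [14] states that the polynomial extremal function of a non-pluripolar compact subset of an irreducible algebraic variety is locally bounded on that variety. Thus there is a constant $C$ such that
$$|p(w)|\le C^{\deg p}\max_Y|p|$$
for all polynomials $p$ and all unit vectors $w\in X$. Proposition 6 gives $E(w)\le2\log C$ for all these $w$. ∎

## 4. Proof of Theorem 3

For $0<\theta\le1$, put $\Lambda_\theta(B)=(\operatorname{tr}(B^*B)^\theta)^{1/\theta}$.

**Lemma 11.** Let $K_i=\bigotimes_jK_{ij}$ be the Kraus operators of the branches of an LOCC protocol. For any maps $B_j$ into the input spaces,
$$\sum_i\prod_j\Lambda_\theta(K_{ij}B_j)\le\prod_j\Lambda_\theta(B_j).$$

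*Proof.* On positive semidefinite matrices, $\operatorname{tr}X^\theta$ is monotone and concave. So $(\operatorname{tr}X^\theta)^{1/\theta}$ is monotone, homogeneous of degree 1, and has convex superlevel sets. It is therefore superadditive.

For a measurement $(M_a)$ by one party, this gives $\sum_a\Lambda_\theta(M_aB)\le\Lambda_\theta(B)$. Now induct on the number of rounds. ∎

Put $\kappa=-\log\inf_{g_j\in SL(d_j)}\|g\psi\|^2$. We first show that $r(\psi\to\varphi)\ge\kappa$. By Schur's lemma, the one-party marginals of φ are maximally mixed.

Fix $g_j\in SL(d_j)$. Write $\psi^{\otimes n}\otimes G_t=B\chi$, where
$$\chi=(g\psi)^{\otimes n}\otimes G_t,\qquad B_j=(g_j^{-1})^{\otimes n}\otimes I_t.$$
Consider a successful branch, so that $K_iB\chi=c_i\varphi^{\otimes n}$ with $c_i\ne0$. Each $K_{ij}B_j$ is surjective. It therefore equals $M_jZ_j$, where $Z_j$ is a contraction and $M_j$ is positive definite of size $D_j=d_j^n$.

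Jensen's inequality for the maximally mixed marginals, followed by the arithmetic–geometric mean inequality, gives
$$\|\chi\|^2\ge|c_i|^2\|M^{-1}\varphi^{\otimes n}\|^2\ge|c_i|^2\prod_j(\det M_j)^{-2/D_j}\ge|c_i|^2\prod_j\frac{D_j^{1/\theta}}{\Lambda_\theta(K_{ij}B_j)}.$$
By Lemma 11, the success probability satisfies
$$\sum_i|c_i|^2\le t^{k/\theta}\Big(\|g\psi\|^2\prod_jd_j^{-1/\theta}\Lambda_\theta(g_j^{-1})\Big)^n.$$
Let $n\to\infty$ with $\log t=o(n)$, and then let $\theta\to0$. The power mean $d_j^{-1/\theta}\Lambda_\theta(g_j^{-1})$ tends to $|\det g_j|^{-2/d_j}=1$. Hence $r\ge-\log\|g\psi\|^2$, and so $r\ge\kappa$.

Now take any degeneration. For small $z\ne0$, the vector $v(z)$ has full local ranks, so each $A_j(z)$ is invertible. The determinants are nonzero Laurent polynomials. Hence, for some real $a,b$,
$$\gamma(z):=\sum_j\frac2{d_j}\log|\det A_j(z)|=a\log|z|+b+o(1)\qquad(z\to0).$$
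Rescaling each $A_j(z)$ to determinant 1 gives the first inequality below. The last is (3) with σ uniform on a circle:
$$\gamma(z)-2\log\|v(z)\|\le\kappa\le r(\psi\to\varphi)\le\max_{|z'|=|z|}\gamma(z').$$
The two ends differ by $o(1)$. This proves the formulas and the exactness of (3).

If $I$ is a homogeneous polynomial invariant under $\prod_jSL(d_j)$, then $|I(v(z))|=2^{\gamma(z)\deg I/2}|I(\psi)|$. So if $I$ is nonconstant and $I(\varphi)\ne0$,
$$r(\psi\to\varphi)=\frac2{\deg I}\log\frac{|I(\varphi)|}{|I(\psi)|}.$$
The three-tangle is the modulus of such an invariant of degree 4, with $\tau_3(G_2)=1$. Every three-qubit state with $\tau_3>0$ is SLOCC-equivalent to $G_2$ [15]. This gives the last claim. ∎

**Example.** Let $\psi=a|0000\rangle+b|1111\rangle+c|0011\rangle$ with $abc\ne0$. Apply $\operatorname{diag}(1/a,\,1/(bz))/\sqrt2$ at party 1 and $\operatorname{diag}(1,z)$ at party 3. This is a degeneration to $G_2$, so $r(\psi\to G_2)=-\log(2|ab|)$.

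Here no SLOCC conversion $\psi^{\otimes n}\to G_2^{\otimes n}$ exists for any $n$. Its local maps would be invertible, but the Schmidt ranks across the cut $13|24$ are $3^n$ and $2^n$.

## 5. Proof of Theorem 4

### 5.1 The converse

Rates $R>\lambda$ are excluded by the Schmidt rank across a minimum cut.

Let $\|w\|_\times$ be the largest absolute overlap of $w$ with a product state. Suppose Ψ is a network state whose edge $f$ has $D_f$ levels and meets at least two parties. Then
$$\|\Psi\|_\times^2\le\prod_fD_f^{-1}.\tag{7}$$
To see this, sum out one edge label at a time, using $\sum_x\prod_{i=1}^q|a_i(x)|\le\prod_i\|a_i\|_2$ for $q\ge2$. For graphs, this Finner-type estimate is also used in [6].

Fix a partition $\mathcal P$ with $q\ge2$ blocks, and merge each block into one party. Regard $G_t$ as one more edge of $\psi_H^{\otimes n}\otimes G_t$. Delete the edges inside single blocks, since the blocks can prepare them locally. Call the remaining state Ψ.

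Suppose a branch gives $K_i\Psi=c_iG_M$. For each $x\in[M]$,
$$|c_i|^2/M\le\|\Psi\|_\times^2\prod_{S\in\mathcal P}\|K_{iS}^*|x\rangle\|^2.$$
Take the geometric mean over $x$, and bound each block's geometric mean by its arithmetic mean. This gives
$$|c_i|^2\le M^{1-q}\|\Psi\|_\times^2\prod_S\Lambda_1(K_{iS}).$$
By Lemma 11, $\sum_i\prod_S\Lambda_1(K_{iS})$ is at most the total input dimension. An edge $f$ that meets $q_f$ blocks contributes $D_f^{q_f}$ to this dimension. With (7), we obtain
$$\sum_i|c_i|^2\le M^{1-q}\prod_fD_f^{q_f-1}=(t/M)^{q-1}2^{n\nu(\mathcal P)}.$$
Therefore $r(\psi_H\to G_2;R)\ge(q-1)R-\nu(\mathcal P)$.

### 5.2 A lemma on orthogonal representations

For achievability it suffices to treat integers $1\le R\le\lambda$. Rational rates follow by replacing each edge with parallel copies. Other rates follow by approximation from above, since the exponent is monotone in $R$. If $m=R$, every edge contains every party and the claim is trivial. So assume $m>R$.

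Let $\mathcal Q$ be the set of real positive semidefinite $F\times F$ matrices $Q$ such that:

- $Q$ has rank $m-R$, and all its principal minors of order $m-R$ are nonzero;
- $Q_{ff'}=0$ whenever the edges $f$ and $f'$ are disjoint.

Lovász, Saks and Schrijver [16] proved that the vertices of an $R$-connected graph on $m$ vertices can be assigned vectors in $\mathbb R^{m-R}$ so that nonadjacent vertices get orthogonal vectors and any $m-R$ of the vectors are independent. The line graph of $H$ is $R$-connected, because deleting fewer than $R$ edges leaves $H$ connected. Taking Gram matrices shows that $\mathcal Q\ne\emptyset$.

Vrana and Christandl [4] used such representations to build degenerations. We need an additional property, which controls how much the parties can measure before the degeneration is applied.

For $Q\in\mathcal Q$ and nonempty $S\subseteq[k]$, put
$$N=\operatorname{im}Q,\qquad N_S=N\cap\mathbb R^{F_S},\qquad L=\sum_{j=1}^kN_{j},$$
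where $N_j=N_{\{j\}}$ and $F_j=F_{\{j\}}$. A nonzero vector in $\ker Q$ has fewer than $R$ zero coordinates, while $|F_S|\ge R$. So restriction to $F_S$ is injective on $\ker Q$. Taking orthogonal complements,
$$N+\mathbb R^{F_S}=\mathbb R^F,\qquad\dim N_S=|F_S|-R.\tag{8}$$

**Lemma 12.** There are an integer matrix $Q\in\mathcal Q$ and a partition $\mathcal P$ such that
$$\dim L=\sum_{S\in\mathcal P}(|F_S|-R).$$

This resembles Lovász's geometric Dilworth truncation [17]. Here $N$ need not be a generic subspace, and positivity of $Q$ takes the place of genericity.

*Proof.* **Step 1: choice of $Q$.** By (8), each $N_S$ depends continuously on $Q\in\mathcal Q$. So for each partition, $\delta_{\mathcal P}(Q)=\dim\sum_{S\in\mathcal P}N_S$ is lower semicontinuous. Choose $Q$ to maximize $\sum_{\mathcal P}\delta_{\mathcal P}$. Then every $\delta_{\mathcal P}$ is constant near $Q$ in $\mathcal Q$.

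We may take $Q$ integral, because rational matrices are dense in $\mathcal Q$ and scaling is harmless. For density, write $Q$ as the Gram matrix of vectors $a_f\in\mathbb R^{m-R}$. The vectors of the edges disjoint from $f$ lie in $a_f^\perp$. There are therefore fewer than $m-R$ of them, and they are independent. So their orthogonal complement varies continuously under perturbation. We can thus replace the $a_f$ in turn by nearby rational vectors, each orthogonal to the earlier replacements for edges disjoint from $f$.

**Step 2: choice of $\mathcal P$.** Define a linear map $\iota_j:\mathbb R^F/N\to\mathbb R^F/L$ by choosing a representative in $\mathbb R^{F_j}$. Such a representative exists by (8). It is unique modulo $N_j\subseteq L$.

Let $\mathcal P$ group the parties that have equal maps $\iota_j$, and write $\iota_S$ for the common map on a block $S$. Every $x\in\mathbb R^{F_S}$ is a sum of vectors in the spaces $\mathbb R^{F_j}$ with $j\in S$. Hence
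$$x+L=\iota_S(x+N)\qquad(x\in\mathbb R^{F_S},\ S\in\mathcal P).\tag{9}$$
In particular $N_S\subseteq L$, so $L=\sum_{S\in\mathcal P}N_S$. By (8), it remains to show that this sum is direct. Let
$$Z=\Big\{(x_S)\in\bigoplus_{S\in\mathcal P}N_S:\sum_Sx_S=0\Big\}.$$

**Step 3: a perturbation inside $\mathcal Q$.** Let $Q^+$ be the pseudoinverse of $Q$, which is positive definite on $N$. Fix a party $j$, a vector $b\in\mathbb R^{F_j}$, and a vector $\ell\in N_j$ normalized by $\langle Q^+\ell,\ell\rangle=1$. Put $y=Q^+\ell$ and
$$Q_t=Q-\ell\ell^T+(\ell+tb)(\ell+tb)^T.$$
The matrix $Q-\ell\ell^T$ is positive semidefinite with image $N\cap y^\perp$. Only entries indexed by two edges through $j$ have changed. So $Q_t\in\mathcal Q$ for small $t$, and
$$\operatorname{im}Q_t=\{x+t\langle y,x\rangle b:x\in N\}.$$

For each block $S$, use (8) to write $b=b_S+n_S$ with $b_S\in\mathbb R^{F_S}$ and $n_S\in N$. For $x\in N_S$, put
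$$\alpha_S(x)=\frac{t\langle y,x\rangle}{1+t\langle y,n_S\rangle},\qquad x'=x-\alpha_S(x)n_S\in N.$$
Then $x+\alpha_S(x)b_S=x'+t\langle y,x'\rangle b$. So this vector lies in $\operatorname{im}Q_t\cap\mathbb R^{F_S}$.

Consequently, the linear map
$$\Sigma_t:(x_S)\mapsto\sum_S\big(x_S+\alpha_S(x_S)b_S\big)$$
has rank at most $\delta_{\mathcal P}(Q_t)=\delta_{\mathcal P}(Q)=\operatorname{rank}\Sigma_0$. Its derivative at $t=0$ must therefore send $\ker\Sigma_0=Z$ into $\operatorname{im}\Sigma_0=L$, since otherwise the rank would increase for small $t\ne0$. By (9),
$$\sum_S\langle Q^+\ell,x_S\rangle\,\iota_S(b+N)=0\qquad\text{for all }(x_S)\in Z.$$

**Step 4: $Z=0$.** By (8), the class $b+N$ is arbitrary. As $j$ varies, the allowed vectors ℓ span $L$. Thus
$$\sum_S\langle Q^+\ell,x_S\rangle\,\iota_S=0\qquad\text{for all }\ell\in L,\ (x_S)\in Z.$$
The maps $\iota_S$ are distinct, so some linear functional takes distinct values $\beta_S$ on them. Applying it shows that $\sum_S\beta_Sx_S\in L$ is $Q^+$-orthogonal to $L$. It is therefore zero, and $(\beta_Sx_S)\in Z$.

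Iterating gives $\sum_S\beta_S^ix_S=0$ for all $i\ge0$. The Vandermonde matrix of the $\beta_S$ is invertible, so every $x_S$ is zero. ∎

### 5.3 Achievability

Take $Q$ and $\mathcal P$ from Lemma 12, and put $l=\dim L$ and $M=2^n$. Implied constants below do not depend on $n$.

For $x\in\mathbb Z^F$, let $|x\rangle$ be the product state in which party $j$ holds $x|_{F_j}$. Then $\psi_H^{\otimes n}$ is the uniform superposition over $x\in[M]^F$. Define
$$Y=\{x\in\mathbb Z^F\cap L^\perp:\|x\|_\infty\le M/4\},\qquad T=|Y\cap\ker Q|,\qquad\xi=|Y|^{-1/2}\sum_{x\in Y}|x\rangle.$$
The subspaces $\ker Q\subseteq L^\perp$ are rational, so $|Y|=\Theta(M^{m-l})$ and $T=\Theta(M^R)$.

We claim that $P(\psi_H^{\otimes n}\to\xi)=\Omega(1)$. Party $j$ measures and announces the orthogonal projection of $x$ onto $N_j$, which depends only on $x|_{F_j}$. This leaves the uniform superposition over the labels in one coset of $L^\perp$. There are at most $M^{m-l}$ such labels, since some $m-l$ coordinates determine the rest.

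With probability at least $2^{-m}$, the coset contains a label $x^0\in(M/4,3M/4]^F$. In that case the parties agree on one such label, subtract it, and project every coordinate onto $[-M/4,M/4]$. This produces ξ with conditional probability at least $|Y|/M^{m-l}=\Omega(1)$, proving the claim.

Now set
$$v(z)=T^{-1/2}\sum_{x\in Y}z^{x^TQx}|x\rangle.$$
This is a polynomial, and its constant term is supported on $Y\cap\ker Q$. Each party's label determines a point of $\ker Q$, so $v(0)$ is $G_T$ up to local isometries.

By the zero pattern of $Q$, the form $x^TQx$ is a sum of integer-valued functions of the individual parties' labels. So for $|z|=1$, the vector $v(z)$ equals $\sqrt{|Y|/T}$ times a local unitary image of ξ. By (4),
$$r(\psi_H^{\otimes n}\to G_T)\le\log(|Y|/T)+O(1)=n(m-l-R)+O(1).$$

Since $\log T=nR+O(1)$, each block lacks only $O(1)$ GHZ bits. As $n\to\infty$, the sublinear GHZ supply covers this deficit. Hence
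$$r(\psi_H\to G_2;R)\le m-R-\sum_{S\in\mathcal P}(|F_S|-R)=(|\mathcal P|-1)R-\nu(\mathcal P).$$
Together with §5.1, this proves Theorem 4. ∎

### 5.4 No choice of degeneration in (1) closes the gap

For any degeneration, $2\log\|v(z)\|_\times$ is subharmonic, and $\|v(z)\|_\times\le\|A(z)\|\,\|\psi\|_\times$. Lemma 10 gives
$$\mathrm{BV}(A)\ge2\log\big(\|\varphi\|_\times/\|\psi\|_\times\big).$$
Suppose $\psi_H^{\otimes n}\otimes G_t$ degenerates to $G_T$. Then $T\le t2^{n\lambda}$ by Schmidt rank, and $\|G_T\|_\times^2=1/T$. With (7),
$$\mathrm{BV}(A)\ge nm+\log t-\log T\ge n(m-\lambda).$$
So whenever some vertex has degree above λ, the bound (2) is strictly better than (1), even when both are optimized over all degenerations and block lengths.

## 6. Proof of Theorem 5

**Upper bound.** Up to local unitaries, $G_2$ is the uniform superposition of the odd-weight strings in $\{0,1\}^k$. Let $p=1/k$, let $D=\operatorname{diag}(\sqrt{1-p},\sqrt p)$, and let $X$ be the bit flip.

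Each party $j<k$ in turn measures with Kraus operators $D$ and $DX$. On the second outcome, party $k$ applies $X$. The state before step $j$ is invariant under $X_jX_k$, so the protocol deterministically produces
$$\xi=\sum_{x\text{ of odd weight}}\ \prod_{j<k}\sqrt{p^{x_j}(1-p)^{1-x_j}}\;|x\rangle.$$

Write $w(a)=a_1|10\dots0\rangle+\dots+a_k|0\dots01\rangle$. The polynomial $v(z)=z^{-1}\operatorname{diag}(1,z)^{\otimes k}\xi$ has $v(0)=w(a)$, where
$$a_j^2=p(1-p)^{k-2}\quad(j<k),\qquad a_k^2=(1-p)^{k-1}.$$
On the unit circle, $v(z)$ is a local unitary image of ξ. By the maximum principle, every test function satisfies $u(w(a))\le u(\xi)\le0$. So $E(w(a))\le0$ by Corollary 7. Since $G_2$ is symmetric under permutations of the parties, the same holds for every cyclic shift of $a$.

For each test function, $u(w(a))$ is plurisubharmonic in $a$ and independent of the phases of the $a_j$. It is therefore convex in $(\log|a_j|)_j$. Averaging over the cyclic shifts gives $E(w(\bar a,\dots,\bar a))\le0$, where
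$$\bar a^2=\Big(\prod_ja_j^2\Big)^{1/k}=2^{-(k-1)h(1/k)}.$$
Since $w(\bar a,\dots,\bar a)=\sqrt k\,\bar a\,W_k$,
$$r(G_2\to W_k)\le(k-1)h(1/k)-\log k=\eta_k-h(1/k).$$
Also $\eta_k<1/\ln2<1.443$.

**Lower bound.** We have $\|W_k\|_\times^2=2^{-\eta_k}$ [18], and $\|\cdot\|_\times$ is multiplicative on tensors with nonnegative entries [19]. The input is $G_M$ with $M=2^nt$. If $K_iG_M=c_iW_k^{\otimes n}$, then Cauchy–Schwarz gives
$$|c_i|^2\le2^{-n\eta_k}\sum_{x=1}^M\|K_i|x\dots x\rangle\|^2.$$
Summing over the branches bounds the success probability by $t\,2^{-n(\eta_k-1)}$. ∎

## References

1. D. Bugár, P. Vrana, *Error exponents for entanglement transformations from degenerations*, arXiv:2409.01130.
2. M. Hayashi, M. Koashi, K. Matsumoto, F. Morikoshi, A. Winter, *Error exponents for entanglement concentration*, J. Phys. A 36 (2003).
3. A. K. Jensen, P. Vrana, *The asymptotic spectrum of LOCC transformations*, arXiv:1807.05130.
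4. P. Vrana, M. Christandl, *Entanglement distillation from Greenberger–Horne–Zeilinger shares*, arXiv:1603.03964.
5. *The Capacity of Conference Key Agreement over GHZ Networks*, arXiv:2611.32886.
6. S. Shekhar, D. Elkouss, *An Entanglement Monotone for GHZ Distillation*, arXiv:2611.37558.
7. *Fundamental limits of multipartite entanglement and common key distribution in quantum networks*, arXiv:2611.38674.
8. M. Christandl, K. Hoeberechts, H. Nieuwboer, P. Vrana, J. Zuiddam, *Asymptotic tensor rank is characterized by polynomials*, STOC 2025.
9. G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732 (1979).
10. J.-J. Loeb, *Action d'une forme réelle d'un groupe de Lie complexe sur les fonctions plurisousharmoniques*, Ann. Inst. Fourier 35 (1985).
11. N. Wiener, P. Masani, *The prediction theory of multivariate stochastic processes I, II*, Acta Math. 98 (1957) and 99 (1958).
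12. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
13. E. Bedford, B. A. Taylor, *Plurisubharmonic functions with logarithmic singularities*, Ann. Inst. Fourier 38 (1988).
14. A. Sadullaev, *An estimate for polynomials on analytic sets*, Math. USSR-Izv. 20 (1983).
15. W. Dür, G. Vidal, J. I. Cirac, *Three qubits can be entangled in two inequivalent ways*, Phys. Rev. A 62 (2000).
16. L. Lovász, M. Saks, A. Schrijver, *Orthogonal representations and connectivity of graphs*, Linear Algebra Appl. 114/115 (1989); correction, 313 (2000).
17. L. Lovász, *Flats in matroids and geometric graphs*, in Combinatorial Surveys, Academic Press, 1977.
18. T.-C. Wei, P. M. Goldbart, *Geometric measure of entanglement and applications to bipartite and multipartite quantum states*, Phys. Rev. A 68 (2003).
19. H. Zhu, L. Chen, M. Hayashi, *Additivity and non-additivity of multipartite entanglement measures*, New J. Phys. 12 (2010).
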